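\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\aut}{\mathcal{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\seal}{\mathrm{seal}}

\title{Equilibrium Selection by Stochastic Stability is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A large population plays a symmetric game, and the players
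occasionally fail to best respond. The stable states of this perturbed Markov
chain select among the equilibria of the game. With two strategies they select
the risk-dominant equilibrium, and since 1993 this criterion has been extended
to one class of games after another. We prove that no extension covers all
games: for a fixed number of strategies, no algorithm computes the selected
equilibrium from the payoff matrix. This holds even if there are only two strict
symmetric equilibria and one of them wins by a margin that is exponential in the
population size. The same games work for uniform mistakes, for logit choice, and
for every noise in between, in either order of the small-noise and
large-population limits. Moreover, no criterion made of polynomial inequalities
with rational coefficients is correct for almost all games. If the population
size is part of the input, the problem is PSPACE-complete. The proof lets the
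population run a probabilistic automaton, and uses a potential function to show
that falsifying the run requires linearly many mistakes.
\end{abstract}

\section{Introduction}\label{sect:intro}

Foster and Young~\cite{FY90}, Kandori, Mailath, and Rob~\cite{KMR93}, and
Young~\cite{Young93} introduced stochastic stability to answer an old question:
if a game has several strict equilibria, which one will a population play in the
long run? They let the players make rare mistakes, and looked for the states
that keep a positive stationary weight as the mistakes disappear. We recall the
standard single-population model, see \textit{e.g.}~\cite{Sandholm10b}.

\begin{definition}[Population process and selection]\label{defn:model}
A game is a real matrix $A$ indexed by a set $K$ of $n$ strategies. For $x$ in
the simplex $\Delta$ of distributions over $K$, the payoff of a strategy $k$ is
$u_k(x):=(Ax)_k$, and its loss is $\ell_k(x):=\max_j u_j(x)-u_k(x)$. The
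strategies of loss $0$ are the best responses. The vertex of $\Delta$ where
everybody plays $k$ is written $\bk$. If $k$ is the only best response at $\bk$,
it is called a convention, or strict symmetric equilibrium.

With $N$ players the state space is $\Delta_N:=\Delta\cap\frac1N\mathbb{Z}^K$.
At each step a uniformly random player revises and adopts $k$ with probability
$\pi_\e(k|x)$, where $x$ is the current state and $\e\in\,]0,1[$. The two usual
noises are the following.
\begin{itemize}
\item Uniform mistakes: the player picks a uniformly random best response with
probability $1-\e$, and a uniformly random strategy otherwise.
\item Logit choice: $\pi_\e(k|x)$ is proportional to $\e^{\ell_k(x)}$.
\end{itemize}
The chain is irreducible; let $\mu_{N,\e}$ be its stationary distribution. A
state $x$ is stable if $\liminf_{\e\to0}\mu_{N,\e}(x)>0$. A convention $k$ is
selected if there is $N_0$ such that $\bk$ is the only stable state for all
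$N\geq N_0$.
\end{definition}

\noindent For each single $N$ the stable states are computable: Betz and Le
Roux~\cite{BLR15} find them for very general perturbations, in time cubic in the
number of states. Game theory asks for more, namely for a rule that reads the
selected convention off the payoffs, as risk dominance does for $n=2$. Our main
result says that there is no such rule.

\begin{theorem}\label{thm:teaser}
Fix $n\geq 900$, and either uniform mistakes or logit choice. Consider the
$n\times n$ games whose only conventions are two given strategies $a$ and $b$,
and in which one of these two is selected.
\begin{enumerate}
\item\label{teaser1} No algorithm decides, given such a game with rational
payoffs, which convention is selected.
\item\label{teaser2} No first-order formula over $(\R,+,\cdot,<)$ with rational
coefficients expresses that $b$ is selected, even if the formula may be wrong on
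a set of games of Lebesgue measure zero.
\end{enumerate}
\end{theorem}

\subsection{Related works and comparisons}

Kandori, Mailath, and Rob~\cite{KMR93} and Young~\cite{Young93} proved that the
risk-dominant convention is selected in $2\times2$ coordination games. Young
also characterized the stable states of a finite chain \textit{via} minimum
spanning trees, following Freidlin and Wentzell. Turning this characterization
into a condition on the payoffs has since been achieved for special classes of
games. Kandori and Rob~\cite{KR95,KR98} treated supermodular games and games
with bandwagon properties, Ellison~\cite{Ellison00} treated games with a
$\frac12$-dominant strategy, and Blume~\cite{Blume97} treated potential games
under logit choice. In 2016, Sandholm and Staudigl~\cite{SS16} expressed the
large-population limit, under regularity assumptions, by optimal control
problems, which they solved for a class of three-strategy games. Two objections
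have accompanied this program: the prediction may depend on the
noise~\cite{BL96}, and it may depend on the order of the limits $\e\to0$ and
$N\to\infty$, see~\cite{Sandholm10a}.

On the negative side, PSPACE-hardness is known for the Harsanyi--Selten
selection~\cite{GPS13}, for sink equilibria of graphical games~\cite{FP08}, and
for evolutionary dynamics on graphs~\cite{ICN15}. Two undecidability results are
closest to ours. Andrade, Frongillo, and Piliouras~\cite{AFP23} showed that the
deterministic replicator dynamics of matrix games can simulate Turing machines,
so that reachability is undecidable. Gamarnik~\cite{Gamarnik07} showed that
stationary distributions and large deviation rates are uncomputable for
constrained random walks on the infinite lattice $\mathbb{Z}_+^d$. In compact
spaces, on the other hand, noise tends to make the long-run behavior
computable~\cite{BGR12}. To our knowledge, Theorem~\ref{thm:teaser} is the first
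undecidability result for stochastic stability in finite games. It differs from
the above in several ways.
\begin{enumerate}
\item The dynamics is the textbook one. We choose only a payoff matrix of fixed
size, so there is no interaction graph or transition rule to program.
\item The computation survives the noise. In the long run every finite pattern
of mistakes occurs, and yet the correct answer wins by a factor that is
exponential in $N$.
\item Neither of the two objections applies. Our games select the same
convention for a whole family of noises, and along every way of letting $\e\to0$
and $N\to\infty$.
\item Known selection criteria are usually stated for generic games, and consist
of polynomial inequalities, linear programs, and minima over finitely many
trees. Theorem~\ref{thm:teaser}.\ref{teaser2} rules out every general criterion
of this kind.
\end{enumerate}

\noindent Some ingredients are borrowed. The undecidable problem is the
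threshold problem for probabilistic automata~\cite{Paz71,BC03}. Amplifying a
small excess over the threshold by restarting the automaton is an idea
from~\cite{BT00}, see also~\cite{CL89}. Comparing the cost of leaving a
convention with the cost of reaching it is in the spirit of~\cite{Ellison00}.

Section~\ref{sect:nota} fixes notations and Section~\ref{sect:noise} the class
of noises; Section~\ref{sect:game} builds a game from an automaton;
Section~\ref{sect:stable} finds its stable states and proves
Theorem~\ref{thm:teaser}; Section~\ref{sect:disc} discusses simultaneous
revisions, finite populations, and open cases. The proofs are in the appendix.

\subsection{Notations}\label{sect:nota}

\begin{itemize}
\item For $t\in\R$ let $t^+:=\max(t,0)$ and $[t]:=\min(t^+,1)$. Inequalities
between vectors, strict or not, hold in every coordinate. The norm $\|A\|$ of a
matrix is the largest absolute value of its entries.
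\item Every affine function on $\Delta$ is the restriction of a unique linear
function, so a game may be specified by affine payoffs $u_k$.
\item For distinct states $x$ and $y$, let $R(x,y)$ be the probability that the
chain started at $x$ visits $y$ before it is at $x$ again. It is at least the
probability of any single path from $x$ to $y$.
\item A \emph{switch} is a step where one player changes strategy. It is a
\emph{mistake} if the new strategy is not a best response. A \emph{sweep} is a
sequence of switches during which no strategy both gains and loses players. So a
sweep has at most $N$ steps.
\end{itemize}

\subsection{Towards general noise}\label{sect:noise}

Uniform mistakes give all suboptimal strategies the same probability. Under
logit choice, nearly optimal strategies are almost free, which makes it harder
to protect a computation. The assumption below allows both, and everything in
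between.

\begin{assumption}\label{Assum}
If $\ell_k(x)=0$ then $\pi_\e(k|x)\geq\frac1n$. Otherwise
\[\tfrac1n\,\e^{\max(\ell_k(x),1)}\;\leq\;\pi_\e(k|x)\;\leq\;\e^{[\ell_k(x)]}.\]
\end{assumption}

\noindent Both noises from Definition~\ref{defn:model} satisfy
Assumption~\ref{Assum}; for logit choice, note that the normalizing sum lies in
$[1,n]$. The noise may depend on $N$, and as in~\cite{BLR15} it need not be
continuous in $\e$. Assumption~\ref{Assum} is in force from now on. We will
establish selection in the following strong sense.

\begin{definition}[Strong selection]\label{defn:strong}
A convention $k$ is strongly selected if there are positive $c$, $\e_0$, and
$N_0$ such that for all noises satisfying Assumption~\ref{Assum} and all
$N\geq N_0$,
\[\lim_{\e\to0}\mu_{N,\e}(\bk)=1\qquad\text{and}\qquad
\mu_{N,\e}(x_k\geq 0.99)\geq1-\e^{cN}\quad\text{for all }\e\leq\e_0.\]
\end{definition}

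\noindent Since $\e_0$ does not depend on $N$, the second condition makes the
order of the limits irrelevant.

\section{A game that runs an automaton}\label{sect:game}

We want to store numbers as shares of the population. There are two obstacles.
First, any player may be the next to revise, so any stored number may decrease
without a single mistake. Second, the total mass is bounded, so a long
computation must use fine distinctions, which a tiny fraction of mistaken
players can erase. Section~\ref{sect:lossy} presents an undecidable problem
where decreases never help and where errors help only in proportion to their
total size. Sections~\ref{sect:app} and~\ref{sect:conv} turn it into a game.

\subsection{Lossy programs}\label{sect:lossy}

An \emph{automaton} $\aut$ with $d$ states consists of a distribution $y_0$ (a
row vector), two stochastic $d\times d$ matrices $P_1$ and $P_2$, a column
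$f\in[0,1]^d$, and a threshold $\lambda\in[0,1]$, all rational. For a word
$\omega$ over $\{1,2\}$ let $P_\omega$ be the corresponding product. The
automaton is \emph{positive} if $y_0P_\omega f>\lambda$ for some word $\omega$,
and \emph{negative} otherwise.\footnote{We allow the empty word. The variant
without it reduces to this one, by trying $y_0P_1$ and $y_0P_2$ as initial
distributions.}

\begin{theorem}[Blondel and Canterini~\cite{BC03}]\label{thm:pfa}
For some fixed $d<50$, it is undecidable whether an automaton with $d$ states is
positive.
\end{theorem}

\noindent The excess $y_0P_\omega f-\lambda$ may be arbitrarily small, so we add
one coordinate that accumulates it over many runs.

\begin{definition}[Instructions]\label{defn:instr}
Let $D:=d+1$. The score of $v=(y,s)\in\R^d\times\R$ is $\tau(v):=s+yf-\lambda$.
The instructions $\sigma\in\{1,2,\#,*\}$ act on $\R^D$ by
\[T_1(v):=(yP_1,s),\quad T_2(v):=(yP_2,s),\quad T_\#(v):=(y_0,\tau(v)),\quad
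T_*(v):=(y_0,0).\]
\end{definition}

\begin{lemma}\label{lem:dich}
\begin{enumerate}
\item\label{dich1} If $\aut$ is positive, there are instructions
$\sigma_1=*,\sigma_2,\dots,\sigma_J$ and rational vectors
$v_1,\dots,v_J\in[-1,1]^D$ such that $v_t<T_{\sigma_t}(v_{t-1})$ for all $t$,
and $\tau(v_J)>1$. (The vector $v_0$ is irrelevant.)
\item\label{dich2} If $\aut$ is negative, there is $W:\R^D\to\R$ such that
$\tau\leq W$, and $W\circ T_*\leq0$, and $W\circ T_\sigma\leq W$ for
$\sigma\neq*$, and
\[W(v')-W(v)\leq\textstyle\sum_j(v'_j-v_j)^+\quad\text{for all }v,v'.\]
\end{enumerate}
\end{lemma}

\subsection{The apparatus}\label{sect:app}

Let $\Omega:=16D+80$. We measure shares in \emph{units} of $1/\Omega$, and write
$\xi_k:=\Omega x_k$. The population stores two vectors, on two \emph{sides}
$r\in\{0,1\}$. A side may be rewritten freely while it is unsealed. It may be
sealed if its content is at most what an instruction makes of the other, sealed
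side. These rules are enforced by \emph{guards}: a guard copies the payoff of a
strategy and adds the amount by which a rule is violated.

\begin{definition}[Apparatus]\label{defn:app}
The apparatus consists of the following strategies.
\begin{enumerate}
\item The $m:=2D+10$ workers, numbered $k_1,\dots,k_m$ in any order. They are
the registers $\reg_{r,j}$ for $r\in\{0,1\}$ and $1\leq j\leq D$, the seals
$\seal_{r,\sigma}$ for each side $r$ and instruction $\sigma$, the flag $h$, and
the pool $w$. The content and the seal level of side $r$ are
\[v^r:=(\xi_{\reg_{r,j}}-1)_{1\leq j\leq D}\qquad\text{and}\qquad
p^r:=\textstyle\sum_\sigma\xi_{\seal_{r,\sigma}}-1.\]
\item The clock strategies $c_1,\dots,c_m$, with indices modulo $m$.
\item One guard $(k,g)$ for each worker $k$ and each of its tests $g$. The tests
are the affine functions below.
\begin{center}
\begin{tabular}{ll}
\hline
worker & tests\\
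\hline
$\reg_{r,j}$ & $p^r$\\
$\seal_{r,\sigma}$ & the $D$ coordinates of $v^r-T_\sigma(v^{1-r})$; also
$1-p^{1-r}$ if $\sigma\neq*$\\
$h$ & $1-p^0$ and $1-\tau(v^0)$\\
every $k_i$, in addition & $1+\sum_{j\neq i}\xi_{c_j}-\xi_{c_i}$\\
\hline
\end{tabular}
\end{center}
\end{enumerate}
With $B:=D+17$, the raw payoffs are
\[\hat u_{c_i}:=2\xi_{c_{i-1}}+\xi_{c_i},\qquad
\hat u_{k_i}:=16+B(\xi_{c_i}-8),\qquad
\hat u_{(k,g)}:=\hat u_k+g.\]
\end{definition}

\noindent The clock is a cyclic game of rock-paper-scissors type. Best responses
carry a wave of players around it, and the order of the revisions determines the
height of the wave at each position. The worker $k_i$ is called when the wave
reaches height $8$ at $c_i$, and skipped when it only reaches height $6$. We
will never need to know what else the clock can do, because the guards work at
every state.

\subsection{The two conventions}\label{sect:conv}

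Three more strategies complete the game: the conventions $a$ and $b$, and an
outside option $o$. This makes $16D+41$ strategies, which is less than $900$ for
$d<50$. Any larger number $n$ is reached by giving the pool further tests that
are constantly $-1$.

\begin{definition}[The game $A_\aut$]\label{defn:game}
Let $M$ be the least integer such that all raw payoffs lie in $[2-M,M-2]$ on
$\Delta$. Let
\[U:=8M\Omega,\quad \Gamma:=(D+3)\Omega,\quad
\gamma:=\frac1{12288\,n\Omega^2},\quad \kappa:=\frac{\gamma}{8\Gamma},\quad
\rho_b:=\frac{\kappa}{8U},\quad \rho_a:=\frac{\rho_b}{80U}.\]
With $\bar x:=1-x_a-x_o$, the payoffs of $A_\aut$ are
\begin{align*}
u_o&:=0, & u_k&:=\hat u_k+2M(2x_a-1)\quad\text{for $k$ in the apparatus},\\
u_a&:=U(1-\bar x/\rho_a), & u_b&:=U(x_h+x_b)-5M-Ux_o/\rho_b.
\end{align*}
A game $A$ is close if $\|A-A_\aut\|\leq\frac14$. It is cautious if it is close
and its payoffs satisfy $u_{(k,g)}-u_k\geq g$ on $\Delta$ for all guards
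$(k,g)$.
\end{definition}

\noindent The game $A_\aut$ is rational, computable from $\aut$, and cautious.
In every cautious game,
\begin{equation}\label{eq:guard}
\ell_k(x)\geq g(x)\quad\text{for all workers $k$, all tests $g$ of $k$, and all
$x\in\Delta$.}
\end{equation}

Only the ordering $\rho_a\ll\rho_b\ll\kappa$ matters for intuition. A share of
order $\rho_a$ of mistaken players upsets $a$ and starts the apparatus, which
then runs as long as most players stay at $a$. If the apparatus raises the flag,
$b$ takes over. A share of order $\rho_b$ upsets $b$ and leads back to $a$. We
will see that raising the flag by cheating costs at least $\kappa$. So $b$ wins
exactly if the flag can be raised without cheating.

For $k\in\{a,b\}$ let $O_k:=\{x\in\Delta: x_k>1-\rho_k/4\}$.

\begin{observation}\label{obs:pay}
The following holds in every close game.
\begin{enumerate}
\item\label{pay1} The loss of $o$ and of each apparatus strategy is at most
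$2U$. So is the loss of $b$ if $x_o=0$.
\item\label{pay2} The loss is at least $1$ for the apparatus strategies if
$x_a\leq\frac14$; for $a$ if $\bar x\geq2\rho_a$; and for $b$ if
$\xi_h+\xi_b\leq\frac12$ or $x_o\geq\rho_b$.
\item\label{pay3} For $k\in\{a,b\}$, every strategy other than $k$ has loss at
least $1$ on $O_k$.
\end{enumerate}
\end{observation}

\noindent So $a$ and $b$ are conventions. Lemma~\ref{lem:return} below implies
that there are no others, and that the process without noise ends almost surely
in $\ba$ or $\bb$.

\begin{lemma}\label{lem:return}
In a close game, every state of $\Delta_N$ leads to $\ba$ or $\bb$ in at most
four sweeps without mistakes. If $x_b+x_o=1$ and $x_o\geq\rho_b$, the state
leads to $\ba$ in this way.
\end{lemma}

\section{The stable states}\label{sect:stable}

As in~\cite{BLR15}, we compare stationary weights through the classical identity
below.

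\begin{lemma}[{see \cite[Section 2]{BLR15}}]\label{lem:ratio}
The stationary distribution $\mu$ of a finite irreducible Markov chain satisfies
$\mu(x)R(x,y)=\mu(y)R(y,x)$ for all distinct states $x$ and $y$.
\end{lemma}

\noindent Our estimates of $R$ will be precise up to factors $e^{CN}$, where $C$
depends neither on $N$ nor on $\e$. This is what allows us to treat all orders
of limits at once.

\begin{lemma}\label{lem:basic}
Consider a close game, and let $\e\leq\frac1{2n}$.
\begin{enumerate}
\item\label{basic1} A sweep with $t$ mistakes, each of loss at most $2U$, has
probability at least $e^{-2nN}\e^{2Ut}$.
\item\label{basic2} Let $k\in\{a,b\}$. Then $R(\bk,x)\leq n\e$ for all
$x\neq\bk$, and $R(\bk,x)\leq e^N(2n\e)^{\rho_kN/4}$ for all $x\notin O_k$.
\item\label{basic3} If $N\geq1/\rho_b$ then
$R(\bb,\ba)\geq e^{-10nN}\e^{\kappa N/2}$.
\end{enumerate}
\end{lemma}

\noindent Up to such factors, $R(\bb,\ba)$ thus lies between $\e^{\kappa N/2}$
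and $\e^{\rho_bN/4}$, whatever the automaton. The next two subsections show that
$R(\ba,\bb)$ lies above this range if $\aut$ is positive, and below it if $\aut$
is negative.

\subsection{Positive automata}

We first describe the computation in the continuous simplex.

\begin{definition}[Segments]
A $k$-segment is an oriented line segment in $\Delta$ along which no coordinate
other than $x_k$ increases. Its size is the increase of $x_k$. It is clean if
$k$ is the only best response in $A_\aut$ at all of its interior points.
\end{definition}

\begin{lemma}\label{lem:polygon}
If $\aut$ is positive, a finite chain of $k$-segments, with varying
$k\notin\{a,o\}$, leads from $\ba$ to $\bb$, and its unclean segments have total
size at most $\frac92\rho_a$.
\end{lemma}

\noindent The chain may be extremely long, but the bound on its unclean part
does not depend on its length. Since clean segments do not rely on ties, they
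can be followed by a large finite population, also in a slightly different game.

\begin{proposition}\label{prop:pos}
If $\aut$ is positive, there are positive $\eta\leq\frac14$, $N_1$, and $C$ such
that $R(\ba,\bb)\geq e^{-CN}\e^{\rho_bN/8}$ for all games $A$ with
$\|A-A_\aut\|\leq\eta$, all $N\geq N_1$, and all $\e\leq\frac1{2n}$.
\end{proposition}

\subsection{Negative automata}

Now we must bound all paths from $\ba$ to $\bb$, including those that look
nothing like a computation. A natural potential would be the largest value of
$W$ on a sealed side. To give a meaning to partly sealed sides, we read the seal
levels as probabilities.

\begin{definition}[Potential]\label{defn:pot}
Let $\aut$ be negative and let $W$ be as in Lemma~\ref{lem:dich}.\ref{dich2}.
With $\alpha_r:=[W(v^r)]$ and $q_r:=[p^r]$, let
\[\Phi_0:=q_0q_1\max(\alpha_0,\alpha_1)+q_0(1-q_1)\alpha_0+q_1(1-q_0)\alpha_1
\qquad\text{and}\qquad\Phi:=\Phi_0+\xi_h+\xi_b.\]
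\end{definition}

\noindent Note that $\Phi(\ba)=0$ and $\Phi(\bb)=\Omega$. Also
$\Phi\leq\Omega\bar x$, since $\Phi_0\leq q_0+q_1$. Lemma~\ref{lem:pot} below is
the key to the proof: it says that every increase of the potential is paid for
by a proportional loss. It has no error term, which matters because a path may
have arbitrarily many steps.

\begin{lemma}\label{lem:pot}
Let $\aut$ be negative and the game cautious. For all $x,x'\in\Delta$ with
$\Phi(x)\leq\frac12$,
\[\Phi(x')-\Phi(x)\leq\Gamma\sum_{k\in K}(x'_k-x_k)^+\,[\ell_k(x)].\]
\end{lemma}

\noindent For fixed $N$ and $\e\to0$ this would suffice. For fixed $\e$,
however, mistakes occur at a positive rate, so the population could collect them
by waiting. This is why the apparatus depends on the $a$-players: they are
rarely replaced while it runs, so keeping it alive for a long time is itself
unlikely. The proof of Proposition~\ref{prop:neg} combines the two effects in
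one supermartingale.

\begin{proposition}\label{prop:neg}
Let $\aut$ be negative and the game cautious. If $N\geq8\Gamma$ and
$\e\leq\frac1{8\Omega(n+4)}$, then $R(\ba,\bb)\leq e^{10nN}\e^{\kappa N}$.
\end{proposition}

\subsection{Selection}

Lemmas~\ref{lem:ratio} and~\ref{lem:basic} and Propositions~\ref{prop:pos}
and~\ref{prop:neg} yield our main technical result.

\begin{theorem}\label{thm:main}
If $\aut$ is positive, $b$ is strongly selected in all games of some
neighborhood of $A_\aut$. If $\aut$ is negative, $a$ is strongly selected in all
cautious games, in particular in $A_\aut$.
\end{theorem}

\noindent Theorem~\ref{thm:teaser}.\ref{teaser1} follows from
Theorems~\ref{thm:pfa} and~\ref{thm:main}. Both halves of Theorem~\ref{thm:main}
cover open sets of games that come arbitrarily close to $A_\aut$, and
Theorem~\ref{thm:teaser}.\ref{teaser2} follows from this and the decidability of
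the theory of the reals. The details are in the appendix.

\section{Discussion}\label{sect:disc}

This section first varies the way the players revise, then turns to populations
of a given size, and finally lists what our construction leaves open.

\subsection{Simultaneous revisions}

In~\cite{KR95} many players may revise at the same time. Lemma~\ref{lem:pot}
allows for jumps of any size, so it covers this case too.

\begin{proposition}\label{prop:simul}
Fix $\theta\in\,]0,1[$. Suppose that at each step every player revises with
probability $\theta$ according to $\pi_\e(\cdot|x)$, independently of the
others. In the game $A_\aut$ and for all large $N$, the only stable state is
$\bb$ if $\aut$ is positive, and $\ba$ if $\aut$ is negative.
\end{proposition}

\subsection{Populations of a given size}

One might hope to find the selected convention by running the algorithm
of~\cite{BLR15} on one sufficiently large population. By
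Theorem~\ref{thm:teaser}.\ref{teaser1}, one cannot know when the population is
large enough.

\begin{corollary}
For the rational games of Theorem~\ref{thm:teaser}, the least $N_0$ in
Definition~\ref{defn:model} is not bounded by any computable function of the
game.
\end{corollary}

\noindent For a given $N$ the problem is decidable, but the chain has
exponentially many states. The same construction determines its complexity.

\begin{proposition}\label{prop:pspace}
Given a rational game of any size, a convention $k$, and $N$ in binary, deciding
whether $\bk$ is stable under uniform mistakes is PSPACE-complete.
\end{proposition}

\subsection{Open cases}

We did not try to minimize the number of strategies. Our games have only two
conventions, so the case of coordination games, where every strategy is a
convention, remains open. Assumption~\ref{Assum} excludes probit choice, where
the exponent of a small mistake is quadratic in its loss, and we do not treat
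Young's model with sampling from a finite memory~\cite{Young93}. Finally,
Theorem~\ref{thm:teaser}.\ref{teaser2} excludes a formula for almost all games,
but it does not exclude an open-ended search that terminates on almost all
games.

\begin{thebibliography}{99}\small

\bibitem{AFP23} G.~P. Andrade, R.~Frongillo, and G.~Piliouras. No-regret
learning in games is Turing complete. In \emph{Proc. EC}, 2023.

\bibitem{BL96} J.~Bergin and B.~L. Lipman. Evolution with state-dependent
mutations. \emph{Econometrica} 64, 1996.

\bibitem{BLR15} V.~Betz and S.~Le Roux. Stable states of perturbed Markov
chains. arXiv preprint, 2015.

\bibitem{BC03} V.~D. Blondel and V.~Canterini. Undecidable problems for
probabilistic automata of fixed dimension. \emph{Theory of Computing Systems}
36, 2003.

\bibitem{BT00} V.~D. Blondel and J.~N. Tsitsiklis. The boundedness of all
products of a pair of matrices is undecidable. \emph{Systems \& Control Letters}
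41, 2000.

\bibitem{Blume97} L.~E. Blume. Population games. In \emph{The Economy as an
Evolving Complex System II}. Addison-Wesley, 1997.

\bibitem{BGR12} M.~Braverman, A.~Grigo, and C.~Rojas. Noise vs computational
intractability in dynamics. In \emph{Proc. ITCS}, 2012.

\bibitem{CL89} A.~Condon and R.~J. Lipton. On the complexity of space bounded
interactive proofs. In \emph{Proc. FOCS}, 1989.

\bibitem{Ellison00} G.~Ellison. Basins of attraction, long-run stochastic
stability, and the speed of step-by-step evolution. \emph{Review of Economic
Studies} 67, 2000.

\bibitem{FP08} A.~Fabrikant and C.~H. Papadimitriou. The complexity of game
dynamics: BGP oscillations, sink equilibria, and beyond. In \emph{Proc. SODA},
2008.

\bibitem{FY90} D.~Foster and H.~P. Young. Stochastic evolutionary game dynamics.
\emph{Theoretical Population Biology} 38, 1990.

\bibitem{Gamarnik07} D.~Gamarnik. On the undecidability of computing stationary
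distributions and large deviation rates for constrained random walks.
\emph{Mathematics of Operations Research} 32, 2007.

\bibitem{GPS13} P.~W. Goldberg, C.~H. Papadimitriou, and R.~Savani. The
complexity of the homotopy method, equilibrium selection, and Lemke--Howson
solutions. \emph{ACM Transactions on Economics and Computation} 1, 2013.

\bibitem{ICN15} R.~Ibsen-Jensen, K.~Chatterjee, and M.~A. Nowak. Computational
complexity of ecological and evolutionary spatial dynamics. \emph{PNAS} 112,
2015.

\bibitem{KMR93} M.~Kandori, G.~J. Mailath, and R.~Rob. Learning, mutation, and
long run equilibria in games. \emph{Econometrica} 61, 1993.

\bibitem{KR95} M.~Kandori and R.~Rob. Evolution of equilibria in the long run: a
general theory and applications. \emph{Journal of Economic Theory} 65, 1995.

\bibitem{KR98} M.~Kandori and R.~Rob. Bandwagon effects and long run technology
choice. \emph{Games and Economic Behavior} 22, 1998.

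\bibitem{Kozen77} D.~Kozen. Lower bounds for natural proof systems. In
\emph{Proc. FOCS}, 1977.

\bibitem{Lovasz85} L.~Lov\'asz. Computing ears and branchings in parallel. In
\emph{Proc. FOCS}, 1985.

\bibitem{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic
Press, 1971.

\bibitem{Sandholm10a} W.~H. Sandholm. Orders of limits for stationary
distributions, stochastic dominance, and stochastic stability. \emph{Theoretical
Economics} 5, 2010.

\bibitem{Sandholm10b} W.~H. Sandholm. \emph{Population Games and Evolutionary
Dynamics}. MIT Press, 2010.

\bibitem{SS16} W.~H. Sandholm and M.~Staudigl. Large deviations and stochastic
stability in the small noise double limit. \emph{Theoretical Economics} 11,
2016.

\bibitem{Tarski51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and
Geometry}. University of California Press, 1951.

\bibitem{Young93} H.~P. Young. The evolution of conventions. \emph{Econometrica}
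61, 1993.

\end{thebibliography}

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
1. Let $\beta:=y_0P_\omega f-\lambda>0$, and let $j$ be the least integer with
$j\beta>1$. Let $\sigma_1\dots\sigma_J$ be the word
$*\,\omega\,\#\,\omega\,\#\cdots\#\,\omega$ with $j$ copies of $\omega$. Its
exact execution stays in $[0,1]^D$ and ends with score $j\beta\in\,]1,2]$. Let
$\delta:=(j\beta-1)/(2JD)$, and obtain $v_t$ by subtracting $\delta$ from every
coordinate of $T_{\sigma_t}(v_{t-1})$. The linear parts of $\tau$ and of the
$T_\sigma$ have non-negative coefficients and do not increase the $1$-norm. So
$v_t$ lies below the exact vector, at distance at most
$JD\delta=(j\beta-1)/2\leq\frac12$ in this norm. Hence $v_t\in[-1,1]^D$ and
$\tau(v_J)>1$.

2. Let $W(y,s):=s-\lambda+\sup_\omega yP_\omega f$. The empty word gives
$\tau\leq W$. Every column $P_\omega f$ lies in $[0,1]^d$, which gives the
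displayed inequality. For $\sigma\in\{1,2\}$, the supremum in $W(T_\sigma(v))$
ranges over the words that start with $\sigma$, so $W\circ T_\sigma\leq W$. As
$\aut$ is negative, $W(y_0,s)\leq s$ for all $s$. So $W\circ T_*\leq0$ and
$W\circ T_\#\leq\tau\leq W$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:pay}]
Passing from $A_\aut$ to a close game changes each payoff difference by at most
$\frac12$, and the following bounds for $A_\aut$ leave enough room for that.
Recall that $M\geq2$ and $U=8M\Omega\geq640M$.

1. All payoffs are at most $U$. The apparatus payoffs lie in $[2-3M,3M-2]$, and
$u_b\geq-5M$ if $x_o=0$.

2. Compare with $u_o=0$. If $x_a\leq\frac14$, the apparatus payoffs are at most
$-2$. If $\bar x\geq2\rho_a$ then $u_a\leq-U$. If $\xi_h+\xi_b\leq\frac12$ then
$u_b\leq-M$, and if $x_o\geq\rho_b$ then $u_b\leq-5M$.

3. On $O_a$ we have $u_a\geq\frac34U$, and all other payoffs are at most
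$\frac14U$. On $O_b$ we have
$u_b\geq U(1-\rho_b/4)-5M-\frac14U\geq\frac12U$, and all other payoffs are at
most $3M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
Assume first that $a$ is a best response. Let the players outside $\{a,o\}$
switch to $a$. Each such switch raises $u_a$ by at least
$(U/\rho_a-\frac12)/N$, and any other payoff by at most $(6M+\frac12)/N$, so $a$
remains a best response. Once $\bar x=0$, the strategy $a$ is the best response
whatever $x_o$ is, so the $o$-players can follow. This is one sweep to $\ba$.

In general we perform the three sweeps below. As soon as $a$ is a best response,
we stop and conclude as above.
\begin{enumerate}
\item The $a$-players switch to best responses, until $x_a=0$. From then on no
apparatus strategy is a best response, by Observation~\ref{obs:pay}.\ref{pay2}.
\item The apparatus players switch to best responses, which are $b$ or $o$. Then
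$x_b+x_o=1$.
\item A switch from $o$ to $b$ increases both $u_b-u_o$ and $u_b-u_a$. So if $b$
is a best response, all $o$-players can switch to $b$, and we reach $\bb$.
Otherwise $o$ is the best response, and we let $b$-players switch to $o$. This
preserves $u_b<u_o$, so it can go on until $a$ is a best response, which happens
at the latest when $\bar x=0$.
\end{enumerate}
If $x_b+x_o=1$ and $x_o\geq\rho_b$, the first two sweeps are empty and $b$ is
not a best response, so the path ends in $\ba$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
1. Suppose that strategy $i$ loses $r_i$ players. The numbers of $i$-players
just before these switches are distinct positive integers. So the probabilities
of drawing the required revisers have product at least
$\prod_ir_i!/N^{r_i}\geq e^{-nN}$. By Assumption~\ref{Assum}, the probabilities
of the required choices have product at least $n^{-N}\e^{2Ut}$.

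2. Let $Z$ be the number of players who do not play $k$. By
Observation~\ref{obs:pay}.\ref{pay3}, from a state in $O_k$ the number $Z$ goes
up by one with probability at most $n\e$, and down by one with probability at
least $Z/(2N)$. This gives the first claim. For the second, let
$z_0:=\lceil\rho_kN/4\rceil$ and
\[\varphi(z):=\sum_{0\leq i<z}\frac{i!}{(2n\e N)^i}.\]
We have $n\e\,(\varphi(z+1)-\varphi(z))=\frac z{2N}(\varphi(z)-\varphi(z-1))$,
so $\varphi(Z)$ is a supermartingale while $0<Z<z_0$. To leave $O_k$ before
returning to $\bk$, the chain must step to $Z=1$ and then reach $z_0$ before
$0$. This has probability at most
\[\frac{n\e}{\varphi(z_0)}\leq n\e\,(2n\e)^{z_0-1}\frac{N^{z_0-1}}{(z_0-1)!}
\leq e^N(2n\e)^{z_0}.\]

3. Let $\lceil\rho_bN\rceil\leq2\rho_bN$ players switch from $b$ to $o$, and
continue with Lemma~\ref{lem:return}. These are at most five sweeps, and
$2U\cdot2\rho_b=\kappa/2$.
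\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polygon}]
Since payoffs are affine, a $k$-segment is clean as soon as $k$ is a best
response at both ends and no other strategy is a best response at both ends. So
we only need to inspect the ends.

\emph{Orderly states.} Call a state orderly if nobody plays $o$, $b$, $h$, or a
guard; the apparatus holds more than $2\rho_a\Omega$ and at most $4D+19$ units,
at most $13$ of them on the clock; and $v^r\in[-1,1]^D$ and $p^r\in[-1,2]$ for
both sides. At such a state $x_a\geq\frac34$, so all apparatus payoffs are
positive, whereas $u_a$, $u_b$, and $u_o$ are not. The best responses are
therefore the maximizers of $\hat u$. Moreover every test is at most
$\max(D+2,14)\leq B$. So if $\xi_{c_i}\leq6$, the worker $k_i$ and its guards
have raw payoff at most $16-B<0$.

Define two positions of the clock, where the other clock strategies are unused:
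\[L_i:\ (\xi_{c_{i-2}},\xi_{c_{i-1}},\xi_{c_i})=(3,3,6),\qquad
H_i:\ (\xi_{c_{i-2}},\xi_{c_{i-1}},\xi_{c_i})=(0,4,8).\]
The raw payoffs of $c_{i-2},\dots,c_{i+1}$ are $(3,9,12,12)$ at $L_i$ and
$(0,4,16,16)$ at $H_i$, and those of the other clock strategies are $0$. This
gives the best responses at the following orderly states.
\begin{center}
\begin{tabular}{ll}
\hline
clock & best responses\\
\hline
$L_i$, or $\zeta H_i$ with $0<\zeta\leq\frac34$ & $c_i,\ c_{i+1}$\\
$H_i$, if all tests of $k_i$ are negative & $c_i,\ c_{i+1},\ k_i$\\
$H_i$ plus $\delta'\in\,]0,1]$ units on $c_i$, if all tests of $k_i$ are
negative & $k_i$\\
\hline
\end{tabular}
\end{center}
In the last two rows the clock test of $k_i$ is at most $-3$, so only its other
tests matter.

\emph{Ticks.} Moving the clock straight from $L_i$ or $H_i$ to $L_{i+1}$ or
$H_{i+1}$ preserves its mass of $12$ units and increases only $\xi_{c_{i+1}}$.
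By the table this is a clean segment, provided that a position $H_j$ is used
only when the tests of $k_j$ are negative.

\emph{Calls.} Suppose that the clock is at some $L_j$ and that the tests of
$k_i$, other than its clock test, are negative. To call $k_i$, tick through low
positions to $L_{i-1}$, and then to $H_i$. Move $\delta'$ units from $a$ to
$c_i$, which is unclean. Now move any desired mass from non-clock strategies to
$k_i$. This is clean if it ends in an orderly state where the tests of $k_i$ are
still negative. Then move $\delta'$ units from $c_i$ to the pool, which is
unclean, and tick to $L_{i+1}$. We will make finitely many calls, and we choose
a rational $\delta'$ so small that all of their unclean segments have total size
at most $\rho_a/2$. This is less than one unit.

\emph{Start.} Choose $\zeta=\frac34\cdot2^{-j}$ with
$2\rho_a<12\zeta/\Omega\leq4\rho_a$. Two unclean segments of total size at most
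$4\rho_a$ lead from $\ba$ to the state where the clock is at $\zeta H_1$ and
everybody else plays $a$. Going from $\zeta H_i$ to $2\zeta H_{i+1}$ with new
players from $a$ increases only $\xi_{c_{i+1}}$, so this is clean as long as
$2\zeta\leq\frac34$. The same holds for going from $\frac34H_i$ to $L_{i+1}$.
Once the clock is at a low position, call the pool and fill it with $4D+6$ units
from $a$.

\emph{Program.} Take $\sigma_t$ and $v_t$ from Lemma~\ref{lem:dich}.\ref{dich1}.
For $t=1,\dots,J$, let $r:=(J-t)\bmod2$ and proceed as follows.
\begin{enumerate}
\item Call the pool and move all registers and seals of side $r$ into it. Then
$p^r=-1$.
\item Call each $\reg_{r,j}$ and fill it from the pool, so that $v^r=v_t$. The
test $p^r$ equals $-1$ throughout.
\item Call $\seal_{r,\sigma_t}$ and give it $3$ units from the pool, so that
$p^r=2$. Its tests are negative throughout: for $t=1$ because $\sigma_1=*$ and
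$v_1<(y_0,0)$, and for $t>1$ because $v^{1-r}=v_{t-1}$ and $p^{1-r}=2$.
\end{enumerate}
The pool suffices, since the registers hold at most $4D$ units and the seals at
most $6$. So the ends of all these segments are orderly.

\emph{End.} Now $p^0=2$ and $\tau(v^0)>1$, so the flag can be called. Move mass
from $a$ to $h$. The raw payoffs do not change, and $x_a\geq\frac34$ while
$\xi_h\leq1$, so $h$ stays strictly better than every other strategy except
possibly $b$. At $\xi_h=0$ we have $u_b<u_h$, and at $\xi_h=1$ we would have
$u_b=3M>u_h$. Stop where $u_b=u_h$; this $h$-segment is clean. From there go
straight to $\bb$. This is a clean $b$-segment, since $b$ is a best response at
its start and the only one at its end.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Let $S$ be the number of segments in Lemma~\ref{lem:polygon}. Let a point $x$
run along them, and let a vector $z$ of player counts, initially $N\ba$, follow
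it: on a $k$-segment, whenever $z_i>\lceil Nx_i\rceil$ for some $i\neq k$, one
$i$-player switches to $k$. This gives one sweep per segment. It keeps $z_o=0$
and ends at $N\bb$.

Consider the deficits $(Nx_i-z_i)^+$. On a $k$-segment they do not increase for
$i\neq k$. The quantity $Nx_k-z_k=\sum_{i\neq k}(z_i-Nx_i)$ decreases during the
switches made at the start of the segment, and is at most $n$ afterwards. So the
total deficit grows by at most $n$ per segment, and $\|z-Nx\|_1\leq2nS$ at all
times.

Parametrize a clean $k$-segment by $t\in[0,1]$. The advantage
$u_k-\max_{j\neq k}u_j$ in $A_\aut$ is concave and non-negative in $t$. Let
$\chi>0$ be the least advantage at the midpoint of a clean segment, and let
$t_0:=\rho_a/(8S)$. The advantage is at least $2\chi t_0$ for
$t\in[t_0,1-t_0]$. Replacing $A_\aut$ by $A$ and $x$ by $z/N$ changes it by at
most $2\eta+4nS\|A_\aut\|/N$. Let
\begin{equation}\label{eq:N1}
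\eta:=\min\Big(\frac14,\frac{\chi t_0}4\Big)\qquad\text{and}\qquad
N_1:=\max\Big(\frac{4nS\|A_\aut\|}{\chi t_0},\frac{32nS^2}{\rho_a}\Big).
\end{equation}
For $N\geq N_1$, mistakes then occur only on the unclean segments and on the two
end pieces of the clean ones. These are at most $2S$ pieces, of total size at
most $\frac92\rho_a+2St_0=\frac{19}4\rho_a$. A piece of size $s$ involves at
most $sN+4nS$ switches. So there are at most
$\frac{19}4\rho_aN+8nS^2\leq5\rho_aN$ mistakes, each of loss at most $2U$ by
Observation~\ref{obs:pay}.\ref{pay1}. By Lemma~\ref{lem:basic}.\ref{basic1} the
path has probability at least $e^{-2nSN}\e^{10U\rho_aN}$, and
$10U\rho_a=\rho_b/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
Extend $\Phi$ to all non-negative vectors by the same formulas. The term
$\Phi_0$ is the expectation of $\max(I_0\alpha_0,I_1\alpha_1)$ for independent
Bernoulli variables $I_r$ of means $q_r$. So it is non-decreasing in each
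$\alpha_r$ and $q_r$. It is $q_r$-Lipschitz in $\alpha_r$, and affine in $q_r$
with slope
\[s_r:=q_{1-r}(\alpha_r-\alpha_{1-r})^++(1-q_{1-r})\alpha_r\;\leq\;\alpha_r
\;\leq\;1.\]
By Lemma~\ref{lem:dich}.\ref{dich2}, $W$ is non-decreasing and $1$-Lipschitz in
each coordinate. Hence $\Phi$ is non-decreasing and $\Omega$-Lipschitz in each
$x_k$, and it depends only on $b$ and on the workers other than the pool.

By monotonicity, $\Phi(x')\leq\Phi(\max(x,x'))$. We go from $x$ to $\max(x,x')$
by raising one coordinate at a time; all losses below are taken at $x$. The
clock tests of two distinct workers add up to at least $2$, so by
\eqref{eq:guard} at most one worker has loss below $1$. Also $\ell_b\geq1$ by
Observation~\ref{obs:pay}.\ref{pay2}, as $\xi_h+\xi_b\leq\Phi(x)\leq\frac12$.
For the strategies of loss at least $1$, the Lipschitz bound suffices. If some
worker $k$ has loss $\ell<1$, we raise it first. It remains to show that raising
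$x_k$ by $t$, starting from $x$, increases $\Phi$ by at most $\Gamma t\ell$. By
\eqref{eq:guard}, all tests of $k$ are at most $\ell$ at $x$.
\begin{itemize}
\item If $k=\reg_{r,j}$, the increase is at most $\Omega tq_r$, and
$q_r=[p^r]\leq\ell$.
\item If $k=\seal_{r,\sigma}$, the increase is at most $\Omega ts_r$. The tests
give $W(v^r)\leq W(T_\sigma(v^{1-r}))+D\ell$. For $\sigma=*$ it follows that
$s_r\leq\alpha_r\leq D\ell$. For $\sigma\neq*$ it follows that
$\alpha_r-\alpha_{1-r}\leq D\ell$, and the remaining test gives
$1-q_{1-r}\leq\ell$. In both cases $s_r\leq(D+1)\ell$.
\item If $k=h$, the increase is $\Omega t$. The tests and $\tau\leq W$ give
$q_0\geq1-\ell$ and $\alpha_0\geq1-\ell$. So
$\frac12\geq\Phi_0\geq q_0\alpha_0\geq1-2\ell$. Hence $\ell\geq\frac14$, and
$\Omega t\leq4\Omega t\ell$.
\item If $k=w$, there is no increase.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
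Let $\Psi(x):=4x_a+\bar x\in[0,4]$, let $\nu:=1/(256\Omega)$, and let
\[Y(x):=\e^{-\gamma N\Phi(x)/\Gamma}\,e^{\nu N\Psi(x)}.\]
Let $x\in\Delta_N$ satisfy $\frac14\leq\Phi(x)\leq\frac12$, and let $x'$ be the
next state. We claim that $\E\,Y(x')\leq Y(x)$.

We have $\bar x\geq\Phi(x)/\Omega\geq\frac1{4\Omega}\geq2\rho_a$. By
Observation~\ref{obs:pay}.\ref{pay2}, each of $a$ and $b$ is chosen with
probability at most $\e$, and so is each apparatus strategy if
$x_a\leq\frac14$. Let $V:=N\Psi(x')-N\Psi(x)$, so $|V|\leq4$. The strategy that
the reviser abandons contributes $-4x_a-\bar x$ to $\E V$. The strategy that the
reviser adopts contributes at most $4\e+1$ if $x_a>\frac14$, and at most
$(n+4)\e$ otherwise. In both cases
\[\E V\leq(n+4)\e-\bar x\leq-\frac1{8\Omega}.\]
Since $e^t\leq1+t+t^2$ for $|t|\leq1$,
\[\E\,e^{\nu V}\leq1-\frac{\nu}{8\Omega}+16\nu^2=1-\frac1{4096\,\Omega^2}.\]
Let $t_k:=[\ell_k(x)]\ln(1/\e)$. The strategy $k$ is adopted with probability at
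most $e^{-t_k}$. By Lemma~\ref{lem:pot}, this multiplies the first factor of $Y$
by at most $e^{\gamma t_k}$. Moreover $e^{\nu V}\leq3$, and
$e^{-t}(e^{\gamma t}-1)\leq\gamma te^{-t/2}\leq\gamma$ for all $t\geq0$. So
\[\frac{\E\,Y(x')}{Y(x)}\leq\E\,e^{\nu V}+3\sum_ke^{-t_k}(e^{\gamma t_k}-1)
\leq1-\frac1{4096\,\Omega^2}+3n\gamma=1,\]
as claimed. By optional stopping, from a state with
$\frac14\leq\Phi\leq\frac38$ the chain reaches $\Phi>\frac12$ before
$\Phi<\frac14$ with probability at most
$e^{4\nu N}\e^{\gamma N/(8\Gamma)}\leq e^N\e^{\kappa N}$.

Now start at $\ba$, and let $\vartheta$ be the first positive time at which the
chain is in $\{\ba,\bb\}$. By Lemmas~\ref{lem:return}
and~\ref{lem:basic}.\ref{basic1}, this set is reached from every state within
$4N$ steps with probability at least $e^{-8nN}$. So
$\E\vartheta\leq1+4Ne^{8nN}$. Suppose that the chain is at $\bb$ at time
$\vartheta$. Consider the first time that $\Phi>\frac12$, and the last time
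before it that $\Phi<\frac14$. One step after the latter we have
$\frac14\leq\Phi\leq\frac14+\Gamma/N\leq\frac38$. So a crossing as above begins
at some time before $\vartheta$. By the Markov property and a union bound over
this time,
\[R(\ba,\bb)\leq\E\vartheta\cdot e^N\e^{\kappa N}\leq e^{10nN}\e^{\kappa N}.
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the positive case let $\|A-A_\aut\|\leq\eta$ and $N_0:=N_1$, as in
Proposition~\ref{prop:pos}. In the negative case let $A$ be cautious and
$N_0:=\max(8\Gamma,1/\rho_b)$. Let $N\geq N_0$ and
$\e\leq\frac1{8\Omega(n+4)}$, and write $\mu:=\mu_{N,\e}$. Below, $C$ denotes
constants that depend only on $\aut$ and $n$. We use Lemma~\ref{lem:ratio} three
times.

First, in the positive case Lemma~\ref{lem:basic}.\ref{basic2} and
Proposition~\ref{prop:pos} give
\[\mu(\ba)\leq R(\bb,\ba)/R(\ba,\bb)\leq e^{CN}\e^{\rho_bN/8}.\]
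In the negative case Lemma~\ref{lem:basic}.\ref{basic3} and
Proposition~\ref{prop:neg} give
\[\mu(\bb)\leq R(\ba,\bb)/R(\bb,\ba)\leq e^{CN}\e^{\kappa N/2}.\]

Second, let $x\notin O_a\cup O_b$. By Lemmas~\ref{lem:return}
and~\ref{lem:basic}.\ref{basic1}, $R(x,\bk)\geq e^{-8nN}$ for some
$k\in\{a,b\}$. So $\mu(x)\leq e^{CN}\e^{\rho_aN/4}$ by
Lemma~\ref{lem:basic}.\ref{basic2}.

Third, let $x\in O_k\setminus\{\bk\}$ with $k\in\{a,b\}$. By
Observation~\ref{obs:pay}.\ref{pay3}, one sweep without mistakes leads from $x$
to $\bk$. So $\mu(x)\leq n\e\,e^{2nN}\mu(\bk)$.

Let $k:=b$ in the positive case and $k:=a$ in the negative case. For fixed $N$,
these bounds show that $\mu(x)\to0$ as $\e\to0$ for every $x\neq\bk$. Since
$|\Delta_N|\leq e^{nN}$, they also show that the complement of $O_k$ has weight
at most $e^{CN}\e^{\rho_aN/4}$. This is at most $\e^{\rho_aN/8}$ for
$\e\leq e^{-8C/\rho_a}$. Finally $x_k\geq0.99$ on $O_k$.
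\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:teaser}]
Take $d$ from Theorem~\ref{thm:pfa}, and build the games $A_\aut$ with exactly
$n$ strategies. By Observation~\ref{obs:pay}.\ref{pay3} and
Lemma~\ref{lem:return}, all games mentioned in Theorem~\ref{thm:main} belong to
the class under consideration.

1. The game $A_\aut$ selects $b$ iff $\aut$ is positive, which is undecidable.

2. Suppose that such a formula defines a set
$\mathcal S\subseteq\R^{n\times n}$. If $\aut$ is positive, almost all games
near $A_\aut$ are in $\mathcal S$, so $A_\aut$ is in the interior of the closure
of $\mathcal S$.

Let $\aut$ be negative, and let $G$ be the matrix with ones in the rows of the
guards and zeros elsewhere. For $0<\delta\leq\frac1{12}$, the open ball of
radius $\delta$ around $A_\aut+2\delta G$ consists of cautious games. So it
meets $\mathcal S$ in a null set. This null set is semialgebraic, hence nowhere
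dense. These balls converge to $A_\aut$ as $\delta\to0$, so $A_\aut$ is not in
the interior of the closure of $\mathcal S$.

Whether a given rational matrix lies in the interior of the closure of
$\mathcal S$ is a first-order sentence over the reals with rational
coefficients. Such sentences are decidable~\cite{Tarski51}, which contradicts
Theorem~\ref{thm:pfa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simul}]
Fix $N\geq N_0$, with $N_0$ as in the proof of Theorem~\ref{thm:main}. Implied
constants may now depend on $N$ and $\theta$, but not on $\e$. Exactly one
player revises with a constant probability, so our lower bounds on the
probabilities of paths remain valid up to constants. In particular, the expected
time to reach $\{\ba,\bb\}$ is $O(1)$ from every state. Leaving $\ba$ or $\bb$
has probability $O(\e)$, so all other states have weight $O(\e)$ by
Lemma~\ref{lem:ratio}.

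A step from $x$ to $x'$ requires at least $N(x'_k-x_k)^+$ revisers to choose
$k$. So it has probability $O(\e^{t})$, where
$t:=N\sum_k(x'_k-x_k)^+[\ell_k(x)]$; call $t$ the cost of the step. Group the
paths counted in $R(\ba,\bb)$ by their loop erasure. Each group has probability
at most that of the erased path times, for each of its inner states $x$, the
expected number of visits from $x$ to $x$ before $\{\ba,\bb\}$. These numbers
are $O(1)$. So $R(\ba,\bb)=O(\e^t)$ if all paths from $\ba$ to $\bb$ cost at
least $t$, and likewise for $R(\bb,\ba)$.

If $\aut$ is positive, every path from $\bb$ to $\ba$ leaves $O_b$, which costs
at least $\rho_bN/4$ by Observation~\ref{obs:pay}.\ref{pay3}. Together with the
path from Proposition~\ref{prop:pos}, this gives $\mu(\ba)=O(\e^{\rho_bN/8})$.
If $\aut$ is negative, sum Lemma~\ref{lem:pot} along a path from $\ba$ to $\bb$,
up to the first state with $\Phi>\frac12$. This shows that the path costs at
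least $N/(2\Gamma)\geq\kappa N$. Together with the path from
Lemma~\ref{lem:basic}.\ref{basic3}, this gives $\mu(\bb)=O(\e^{\kappa N/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pspace}]
Give each switch the weight $1$ if it is a mistake and $0$ otherwise. The stable
states are the roots of the minimum-weight spanning trees of $\Delta_N$ directed
towards their root~\cite{Young93}. Minimum directed spanning trees are
computable in NC~\cite{Lovasz85}, hence in space polylogarithmic in the size of
the graph. Our graph has exponential size and its arcs are computable in
polynomial time, so the problem is in PSPACE.

It is PSPACE-hard to decide whether $j$ given deterministic automata over two
letters accept a common word~\cite{Kozen77}. Let $\aut$ be their disjoint union,
with $d$ states in total. Let $y_0$ be uniform on the $j$ initial states, let
$f$ indicate the accepting states, and let $\lambda:=1-\frac1{2j}$. Then $\aut$
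is positive iff there is a common word. Build $A_\aut$ with $n=16D+41$, which
takes polynomial time. The numbers $\Gamma$, $1/\rho_a$, $1/\rho_b$, and
$\|A_\aut\|$ are bounded by a polynomial in $d$.

If there is a common word, there is one of length at most $d^j$, and its excess
is $\beta=\frac1{2j}$. So the numbers $J$ and $S$ in the proofs above are at
most $2^{\mathrm{poly}(d)}$, and $\delta$ and $\delta'$ can be written with
polynomially many bits. As $P_1$, $P_2$, and $f$ have integer entries, the same
holds for all $v_t$, and thus for the ends of all segments. Hence
$1/\chi\leq2^{\mathrm{poly}(d)}$, and $N_1\leq2^{\mathrm{poly}(d)}$ by
\eqref{eq:N1}. So there is a fixed polynomial $Q$ such that $N:=2^{Q(d)}$
exceeds the $N_0$ from the proof of Theorem~\ref{thm:main}, in both the positive
and the negative case. For this $N$, the state $\bb$ is stable iff $\aut$ is
positive.
\end{proof}

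\end{document}
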